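\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Perfect Cloaking and the Range of an Inverse Problem]{On Perfect Cloaking and the Range of an Inverse Problem for the Wave Equation}
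\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the source-to-solution map of $\Box+q$ in $\RR^{1+n}$, $n\geq2$, when sources and observations fill a half-space and the smooth time-dependent potential $q$ lies on the other side. We determine all data that arise from complex potentials: smoothness, the wave equation and finite speed of propagation are the only constraints. Moreover, any potential, of any size, produces any prescribed admissible data once a suitable smooth potential is added in an arbitrarily thin slab. In particular, every smooth potential can be cloaked exactly, at all frequencies, without singular coefficients. Any two real potentials can be made indistinguishable by real layers.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and $T>0$. Points of $\RR^{1+n}$ are written $z=(t,x)$ with $x=(x_1,x')$, and $\Box=\partial_t^2-\Delta_x$. For $d\geq0$ put $X_d\coloneqq(0,T)\times\{x_1<d\}$. Measurements take place in $\Omega\coloneqq X_0$. We write $C_b^\infty$ for the complex valued smooth functions all of whose derivatives are bounded.

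Given $q\in C_b^\infty(\RR^{1+n})$ and $f\in L^2((0,T)\times\RR^n)$, let $S_qf$ be the solution of
\[
\Box u+qu=f\quad\text{in}\ \ (-\infty,T)\times\RR^n\,,\qquad u\vert_{t<0}=0\,.
\]
Suppose that $\supp q$ has positive distance from $\{x_1\leq d\}$. No light ray returns from $\supp q$ to $X_d$, so the kernel $E(z,\tilde z)$ of $S_q-S_0$ on $X_d\times X_d$ is smooth. More precisely,
\begin{equation}\label{eq:echo}
E\in C_b^\infty(X_d\times X_d)\,,\quad \Box_zE=\Box_{\tilde z}E=0\,,\quad \supp E\subset\{t-\tilde t\geq\abs{x-\tilde x}\}\,.
\end{equation}
Any function satisfying \eqref{eq:echo} will be called an \emph{echo} on $X_d$, and identified with its integral operator. A \emph{layer in $(d',d)$} is a function $a\in C_b^\infty(\RR^{1+n})$ on whose support $t$ is bounded and $x_1$ stays in a compact subset of $(d',d)$.

We prove that \eqref{eq:echo} is all that can be said about the data, even if the potential is prescribed outside a thin slab.

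\begin{theorem}\label{thm:main}
Let $d>0$, let $q\in C_b^\infty(\RR^{1+n})$ be supported in $\{x_1\geq d\}$, and let $E$ be any echo on $X_d$. There is a layer $a$ in $(0,d)$ so that
\[
\one_\Omega(S_{q+a}-S_0)\one_\Omega=\one_\Omega E\one_\Omega\,.
\]
\end{theorem}

Neither $q$ nor $E$ is assumed small. The choices $E=0$ and $q=0$ lead to the following statements.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(a)] For every $q$ as in Theorem~\ref{thm:main} there is a layer $a$ in $(0,d)$ with $\one_\Omega S_{q+a}\one_\Omega=\one_\Omega S_0\one_\Omega$.
\item[(b)] Let $q$ run through the functions in $C_b^\infty(\RR^{1+n})$ whose support has positive distance from $\{x_1\leq0\}$. The operators $\one_\Omega(S_q-S_0)\one_\Omega$ are exactly the restrictions to $\Omega$ of echoes on $X_d$, $d>0$. In particular, they form a vector space.
\item[(c)] Let $\Xi\subset\RR^n\cap\{x_1<0\}$ be bounded and open, and let $q\in C_c^\infty(\RR^{1+n})$ be supported in $\{x_1>0\}$. There is $a\in C^\infty(\RR^{1+n})$, vanishing for $x_1\leq0$ and near $\supp q$, so that $\Box+q+a$ and $\Box$ have the same source-to-solution map on $(0,\infty)\times\Xi$.
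\end{enumerate}
\end{corollary}

An echo is essentially a free function of $2n$ variables, whereas $q$ depends on $n+1$. Part (b) says that this formally overdetermined inverse problem has no nonlinear consistency conditions.

The layers above are complex valued. We have not been able to decide whether a real layer suffices when $q$ and $E$ are real. For real coefficients we prove the following.

\begin{theorem}\label{thm:real}
Let $q_0,q_1\in C_b^\infty(\RR^{1+n})$ be real and supported in $\{x_1\geq d\}$, $d>0$. For every $m\in\mathbb N$ and $\eps>0$ there are real layers $a_0,a_1$ in $(0,d)$ so that
\[
\one_\Omega S_{q_0+a_0}\one_\Omega=\one_\Omega S_{q_1+a_1}\one_\Omega\,,\qquad \norm{a_1}_{C^m}\leq\eps\,.
\]
\end{theorem}

The hidden medium enters the proofs only through its echo. It may therefore also contain first order terms, or a variable wave speed at most one that turns no ray back. Equalities of data also persist when obstacles or boundaries are placed in $\{x_1<0\}$. Both points are treated in Appendix~\ref{app:ext}.

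The theorems follow from an approximation result (Proposition~\ref{prop:dense}) and an exact correction of small errors (Proposition~\ref{prop:exact}). It is easy to produce a given echo with a nonlocal potential, which reads the wave at one point and emits it at a later one. We imitate such an operator by a function. A first oscillating bump converts the incident wave into a high frequency beam parallel to $\{x_1=0\}$, further bumps deflect the beam, and a last one converts it back to low frequency. Different carrier frequencies keep many such relays independent. The key estimate (Proposition~\ref{prop:smooth}) says that the carriers cannot be seen from $\Omega$: the smoothness of the echo is governed by the envelopes of the bumps alone. Each error can thus be cancelled by a much weaker layer placed in front of the previous ones, and the sum of the layers converges in $C^\infty$.

Our starting point is the work of Busch, Lassas, Oksanen and Salo \cite{BLOS}. For time-independent potentials in the shadow of an obstacle they show that $S_q-S_0$ is Gevrey smoothing, and deduce exponential instability by the method of \cite{KRS}. For real time-independent potentials the smooth remainder still carries full information: the Boundary Control method \cite{Bel} and Tataru's unique continuation theorem \cite{Tat} recover $q$ from it, with log-log stability in the Euclidean case \cite{FO1}. Theorem~\ref{thm:main} shows that, once smooth time dependence is allowed, it carries no information at all on the potential behind a thin slab. This applies to smooth potentials in the geometry of \cite{BLOS}, where a hyperplane separates the potential from both the obstacle and the measurement set.

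The recovery of time-dependent coefficients is known as the Lorentzian Calder\'on problem. Uniqueness results are available for coefficients analytic in time \cite{Esk}, and for smooth coefficients under geometric conditions when the measurements surround the unknown region \cite{Ste,AFO,ORS,FO2}. Non-isometric metrics with equal Dirichlet-to-Neumann maps are constructed in \cite{OS}. These works concern the injectivity of the forward map, whereas Theorem~\ref{thm:main} describes its range and the size of each of its fibers. For time-independent potentials, a characterization of the data by a list of operator theoretic conditions is given in \cite{BV}. The exact cloaks of transformation optics \cite{GLU,PSS,GKLU} use singular coefficients. Complex or time modulated media that are invisible within a band of frequencies appear in \cite{LM,HCM}.

We finally mention the origin of some ideas. Layers that accumulate at a hypersurface and carry waves along nearly tangent rays go back to the counterexamples to unique continuation of Alinhac and Baouendi \cite{AB}. There the potential is fitted to one solution, while here it must work for all incident waves at once. Cancelling an error by the low frequency part of a product of fast oscillations is the idea of Nash \cite{Nash}, and non-resonant frequencies are used in a similar way in control theory \cite{Liu}. Nonlocal limits of local elliptic equations are constructed in \cite{CS}.

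\section{The Proof}

We write $s=x_1$ and $y=(t,x')\in\RR^n$, with dual variables $\xi_1$ and $\eta=(\tau,\xi')$, and put $\xi=(\xi_1,\xi')$, $\zeta=(\xi_1,\eta)$. The sharp Fourier cutoffs to $\abs\eta\leq\mu$ and $\abs\eta>\mu$ are $\Pi_{\leq\mu}$ and $\Pi_{>\mu}$. The \emph{spectrum} of a function is the support of its Fourier transform. Unmarked operator norms are taken in $L^2$, and $O(\mu^{-\infty})$ means $O(\mu^{-m})$ for all $m$. An operator is \emph{smoothing} if it maps $H^{-m}$ to $H^m$ for all $m$. Boundedness and convergence of smoothing operators refer to these norms. A smoothing operator has a $C_b^\infty$ kernel, and by Schur's test the converse holds for kernels supported within bounded distance of the diagonal.

For $\delta\geq0$ let $\mathcal C_\delta\coloneqq\{y\colon t\geq(\delta^2+\abs{x'}^2)^{1/2}\}$, so that $\mathcal C_\delta+\mathcal C_{\delta'}\subset\mathcal C_{\delta+\delta'}$. A bounded operator between any of the spaces $L^2(\RR^n)$, $L^2(\RR^{1+n})$ is \emph{causal} if $y-\tilde y\in\mathcal C_0$ on the support of its kernel. Products and norm limits of causal operators are causal. For causal $A,B$ and any time interval $\mathcal I$,
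\begin{equation}\label{eq:mult}
\one_{\mathcal I}AB\one_{\mathcal I}=\one_{\mathcal I}A\one_{\mathcal I}B\one_{\mathcal I}\,.
\end{equation}
We say that $V$ \emph{lies in} a set $U$ if $V=\one_UV\one_U$. A \emph{perturbation} is a causal operator on $L^2(\RR^{1+n})$ lying in a bounded time interval, and a \emph{seed} is a smoothing perturbation.

Let $G\coloneqq e^{-t}S_0e^t$, where $S_0$ is now the forward solution operator on all of $\RR^{1+n}$. It is the Fourier multiplier $g=1/p$ with $p(\zeta)=(1+i\tau)^2+\abs\xi^2$. Setting $\varrho(\zeta)\coloneqq\bigl|\abs\tau-\abs\xi\bigr|$, we have $\abs p=\langle\varrho\rangle\langle\abs\tau+\abs\xi\rangle$, and hence
\begin{equation}\label{eq:g}
\abs g\leq\langle\varrho\rangle^{-1}\langle\zeta\rangle^{-1}\,,\qquad\abs{\nabla^mg}\leq C_m\langle\varrho\rangle^{-m}\,.
\end{equation}
For a perturbation $V$, Lemma~\ref{lem:ex} allows us to define the causal operators
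\[
\cT(V)\coloneqq V(I+GV)^{-1}\,,\qquad G_V\coloneqq(I+GV)^{-1}G=G-G\cT(V)G\,.
\]
When $V$ is a potential $q$, we have $G_q=e^{-t}S_qe^t$ for times in $(0,T)$.

Let $\gamma(\eta)=\gamma_1+i\gamma_2$ be the square root of $(1+i\tau)^2+\abs{\xi'}^2$ with positive real part. Then
\begin{equation}\label{eq:gamma}
\gamma_1\gamma_2=\tau\,,\qquad\gamma_2^2+\abs{\xi'}^2-\tau^2=\gamma_1^2-1\,,\qquad\gamma_1\geq1\,.
\end{equation}
We also write $\gamma$ for the multiplier on $L^2(\RR^n)$. In the variable $s$, the kernel of $G$ is $(2\gamma)^{-1}e^{-\abs{s-\tilde s}\gamma}$. By finite speed of propagation, the convolution kernels of $\gamma^{-1}e^{-\delta\gamma}$ and $e^{-\delta\gamma}$ are supported in $\mathcal C_\delta$. Define
\[
(\sP_\rho u)(s)\coloneqq\one_{s\geq\rho}\,e^{-(s-\rho)\gamma}u\,,\qquad\sQ_\rho f\coloneqq\int_\rho^\infty e^{-(s-\rho)\gamma}f(s)\,ds\,.
\]
Both have norm at most $2^{-1/2}$. The \emph{reflection operator} of a perturbation $V$ lying in $\{s\geq\rho\}$ is
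\[
\sR_\rho(V)\coloneqq\sQ_\rho\cT(V)\sP_\rho\,.
\]
It is causal, has norm at most $1/6$ if $\norm V\leq1/4$, and satisfies
\begin{equation}\label{eq:shift}
\sR_{\rho-\delta}(V)=e^{-\delta\gamma}\sR_\rho(V)e^{-\delta\gamma}\,.
\end{equation}
With $\sR=\sR_\rho(V)$, the kernel of $G_V$ for $s,\tilde s\leq\rho$ is
\begin{equation}\label{eq:GR}
\sG_\sR(s,\tilde s)\coloneqq\frac{e^{-\abs{s-\tilde s}\gamma}}{2\gamma}-\frac{e^{-(\rho-s)\gamma}}{2\gamma}\,\sR\,\frac{e^{-(\rho-\tilde s)\gamma}}{2\gamma}\,.
\end{equation}
Thus the restriction of $E_V\coloneqq e^t(G_V-G)e^{-t}$ to $X_\rho$ depends only on $\one_{(0,T)}\sR\one_{(0,T)}$. If $\sR$ is smoothing, this restriction is an echo which depends continuously on $\sR$.

We first compute the effect of a second perturbation placed in front of $V$.

\begin{lemma}\label{lem:add}
Let $V,W$ be perturbations lying in $\{s\geq\rho\}$ and $\{\rho'\leq s\leq\rho\}$, respectively. Put $\sR=\sR_\rho(V)$ and $\sD=e^{-(\rho-\rho')\gamma}$. Then $\sR_{\rho'}(V+W)$ equals
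\begin{equation}\label{eq:Phi}
\Phi(\sR,W)\coloneqq\sD\sR\sD+\sum_{j\geq1}(-1)^{j-1}\sQ_\sR W(\sG_\sR W)^{j-1}\sP_\sR\,,
\end{equation}
where $(\sP_\sR u)(s)=\sP_\sR(s)u$, $\sQ_\sR f=\int_{\rho'}^\rho\sQ_\sR(s)f(s)\,ds$, and
\[
\sP_\sR(s)=e^{-(s-\rho')\gamma}-\frac{e^{-(\rho-s)\gamma}}{2\gamma}\sR\sD\,,\qquad
\sQ_\sR(s)=e^{-(s-\rho')\gamma}-\sD\sR\frac{e^{-(\rho-s)\gamma}}{2\gamma}\,.
\]
In particular, $\sQ_\sR(\rho)=\sD U_1$ and $\sP_\sR(\rho)=U_2\sD$, where $U_1\coloneqq I-\sR(2\gamma)^{-1}$ and $U_2\coloneqq I-(2\gamma)^{-1}\sR$.
\end{lemma}
\begin{proof}
We have $G_{V+W}=G_V-G_VW(I+G_VW)^{-1}G_V$. Since $G$ is injective with dense range, it follows that
\[
\cT(V+W)=\cT(V)+(I-\cT(V)G)\,W(I+G_VW)^{-1}(I-G\cT(V))\,.
\]
Apply $\sQ_{\rho'}$ and $\sP_{\rho'}$, and insert the kernels of $G$ and $G_V$. The series converges by Lemma~\ref{lem:ex}.
\end{proof}

If $E$ is an echo on $X_d$ and $a$ is a layer in $(0,d)$, we define on $L^2(X_d)$
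\[
E[a]\coloneqq(I+(S_0+E)a)^{-1}(S_0+E)-S_0\,.
\]
The resolvent identity has two consequences for a layer $a'$ in $(0,d')$, $d'\leq d$. If $E=E_V$ on $X_{d'}$, then $E[a']=E_{V+a'}$ on $X_{d'}$. If $E[a]$ restricts to an echo on $X_{d'}$, then $E[a][a']=E[a+a']$ on $X_{d'}$.

\begin{lemma}\label{lem:seed}
Let $0<d'<d$. To every echo $E$ on $X_d$ one can assign a seed $K$ lying in $\{s\geq d'\}$ with $E_K=E$ on $X_{d'}$. It depends continuously on $E$, and is real if $E$ is. For $E$ in a bounded set, we can achieve $\norm K\leq1/8$ by a dilation of $\RR^{1+n}$.
\end{lemma}
\begin{proof}
Let $\chi(s)$ be smooth and real, equal to $1$ for $s\leq d'$ and to $0$ for $s\geq(d+d')/2$. The kernel $F\coloneqq-\Box_z\Box_{\tilde z}(\chi(s)\chi(\tilde s)E)$ is causal and supported in $d'\leq s,\tilde s\leq d$. As $E$ has zero Cauchy data at $t=0$ and at $\tilde t=T$, we have $\chi E\chi=-S_0FS_0$ for times in $(0,T)$.

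Since $F$ vanishes for $t<\tilde t$, it extends by zero to a smooth function on $\{t<T,\ \tilde t>0\}$. Extend it across $t=T$ and $\tilde t=0$ by Seeley's operator \cite{See}, so that it vanishes for $t>T+1$ and for $\tilde t<-1$. The new values are linear combinations of values at earlier $t$ and later $\tilde t$, so the extension is still causal. Hence $\cT\coloneqq e^{-t}Fe^t$ is a seed. So is
\[
K\coloneqq\cT(I-G\cT)^{-1}=\cT+\cT(I-G\cT)^{-1}G\cT\,,
\]
and $\cT(K)=\cT$. Dilation by a factor $r$ divides $\norm F$ by $r^2$, and $\norm\cT\leq\norm F$ by \eqref{eq:weight}.
\end{proof}

The statements we prove are invariant under dilations, because $T$ and $d$ are arbitrary. We now introduce the potentials from which all layers are built. Fix a sequence of constants $(B_m)_{m\geq0}$, on which other constants may depend.

\begin{definition}\label{def:coat}
A \emph{grating} of bandwidth $\Lambda\geq2$ is a finite sum $\sum_jb_j(z)e^{i\omega_j\kappa\cdot y}$ with $\omega_j\in\RR$ and $\sum_j\norm{\nabla^mb_j}_{L^\infty}\leq B_m\Lambda^m$ for all $m$. Here $\kappa=(\kappa_0,\kappa')\in\RR^n$ is either \emph{null}, $\abs{\kappa_0}=\abs{\kappa'}\neq0$, or \emph{static}, $\kappa_0=0$. The $b_j$ are the \emph{envelopes} and the $\omega_j\kappa$ are the \emph{carriers}. A \emph{$\Lambda$-coating} is a sum of at most $\Lambda$ such gratings whose supports lie in a bounded time interval and have mutual distance at least $1/\Lambda$.
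\end{definition}

No bound is imposed on the carriers. A wave that returns to $\Omega$ must change the sign of $\tau\xi_1$, and the next lemma shows that a coating cannot achieve this at frequencies well above $\Lambda$.

\begin{lemma}\label{lem:words}
Fix $j\geq1$ and $0<\beta<1/7$, let $\Lambda\leq\mu^{1-6\beta}$, and put $\Pi=\Pi_{\leq2\mu}\Pi_{>\mu}$. Let $K$ belong to a bounded set of seeds and let $a$ be a $\Lambda$-coating, both lying in $\{s\geq\rho+1/\log\mu\}$. If $v_1,\dots,v_j\in\{K,a\}$ and the $M_i$ are Fourier multipliers of norm at most $1$, then, uniformly in these data,
\begin{gather}
\sQ_\rho v_jG\cdots Gv_1\sP_\rho\Pi=O(\mu^{-\infty})\,,\label{eq:w1}\\
\one_{\abs{\xi_1}\leq\mu^{1/2}}(D)\,v_jM_{j-1}\cdots M_1v_1\sP_\rho\Pi=O(\mu^{-\infty})\,.\label{eq:w2}
\end{gather}
\end{lemma}
\begin{proof}
Put $\nu=\mu^{1-5\beta}$, and call errors $O(\mu^{-\infty})$ negligible. We may restrict $\Pi$ to $\tau\geq0$, the other half being symmetric under $\zeta\mapsto-\zeta$. Expanding $a$ produces at most $\mu^j$ products, so we may assume that each $v_i$ is $K$ or a single grating. We make three modifications.

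First, if two neighboring factors are different gratings, we replace the $G$ between them by $(\psi g)(D)$. Here $\psi=1$ for $\varrho\leq\nu$, $\psi=0$ for $\varrho\geq4\nu$, and $\abs{\nabla^m\psi}\leq C_m\nu^{-m}$. By \eqref{eq:g}, $h=(1-\psi)g$ obeys the same derivative bounds. Since the supports are separated, the convolution kernel of $h(D)$ may be multiplied by $1-\chi_0(\Lambda z)$, where $\chi_0\in C_c^\infty(\{\abs z<1\})$ equals $1$ near $0$. This subtracts from $h$ its convolution with an approximate identity of width $\Lambda$ whose higher moments vanish. By Taylor's formula the error is $O((\Lambda/\nu)^m)$ for every $m$, hence negligible.

Second, by the same use of Taylor's formula, we replace every envelope by a function with spectrum in $\{\abs\zeta\leq\nu\}$.

Third, we insert next to $\sP_\rho$ and $\sQ_\rho$ a cutoff $\chi(s)$ that vanishes for $s-\rho\leq1/(2\log\mu)$ and equals $1$ for $s-\rho\geq1/\log\mu$. The function $\chi(s)e^{-(s-\rho)\gamma_1}$ is negligible in $L^2(\RR)$ if $\gamma_1>\mu^\beta$. Otherwise its $m$th derivative is $O(\mu^{m\beta})$, so its frequencies above $\nu$ are negligible. We may therefore insert the Fourier cutoff to $Z_-$ after $\chi\sP_\rho$, and the one to $Z_+$ before $\sQ_\rho\chi$, where
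\[
Z_\pm\coloneqq\{\zeta\colon\gamma_1\leq\mu^\beta\,,\ \abs{\xi_1\mp\gamma_2}\leq\nu\}\,.
\]
By \eqref{eq:gamma}, $\varrho\leq2\nu$ on $Z_\pm$. For $A\geq1$ define
\[
\Gamma_A\coloneqq\bigl\{\varrho\leq4\nu\,,\ \operatorname{dist}(\tau,[\mu/2,2\mu])\leq A\mu^{1-3\beta}\,,\ \xi_1\leq-\tfrac12\mu^{1-\beta}+A\mu^{1-3\beta}\bigr\}\,.
\]
On the part of $Z_-$ selected by $\Pi$, \eqref{eq:gamma} gives $\tau\geq\mu/2$ and $\gamma_2\geq\mu^{1-\beta}/2$ for large $\mu$. So the spectrum starts in $\Gamma_1$. Each modified grating changes $\xi_1$ by at most $\nu$, and $K$ is negligible on $\abs{\xi_1}\geq\mu^{1/2}$. This proves \eqref{eq:w2}, and also \eqref{eq:w1} when $K$ occurs.

Now suppose that only gratings occur. A run of consecutive factors equal to one grating moves the spectrum by an element of $\RR\kappa$, up to $O(\nu)$. After each maximal run, the spectrum is cut to $\{\varrho\leq4\nu\}$. We claim that the two operations together take $\Gamma_A$ into some $\Gamma_{A'}$, for large $\mu$.

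This is clear for static $\kappa$, which changes neither $\tau$ nor $\xi_1$. For null $\kappa$, normalize $\kappa=(1,-\theta)$ and suppose that $\zeta\in\Gamma_A$ and $\varrho(\zeta+\omega\kappa)\leq C\nu$. Comparing the values of $\abs\xi^2-\tau^2$ at the two points gives
\[
\abs\omega\,\abs{\tau+\theta\cdot\xi'}\leq C\nu(\mu+\abs\omega)\,.
\]
On the other hand,
\[
\tau+\theta\cdot\xi'\geq\abs\xi-\abs{\xi'}-4\nu\geq\frac{\xi_1^2}{2\abs\xi}-4\nu\geq c\mu^{1-2\beta}\,.
\]
Hence $\abs\omega\leq C\nu\mu^{2\beta}=C\mu^{1-3\beta}$, which proves the claim.

After the last run the spectrum lies in $\Gamma_A\cap Z_+$ for some $A=A(j)$. This set is empty for large $\mu$, because $\tau>0$ implies $\xi_1\geq-\nu$ on $Z_+$. So the modified product vanishes.
\end{proof}

Transposition followed by the reflection $y\mapsto-y$ fixes $G$, exchanges $\sP_\rho$ with $\sQ_\rho$, and preserves seeds and coatings. Thus Lemma~\ref{lem:words} also holds with the products written in the opposite order.

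\begin{proposition}\label{prop:smooth}
Fix $\sigma>0$. Let $V=K+a$, where $K$ belongs to a bounded set of seeds and $a$ is a $\Lambda$-coating, both lying in $\{s\geq\rho+1/\log\Lambda\}$. If $\norm V\leq1/4$, then for all $m$ and $\mu\geq\Lambda^{1+\sigma}$,
\[
\norm{\sR_\rho(V)\Pi_{>\mu}}+\norm{\Pi_{>\mu}\sR_\rho(V)}\leq C_m\mu^{-m}\,,
\]
with $C_m$ independent of $\Lambda$, $\rho$ and $V$.
\end{proposition}
\begin{proof}
By dyadic summation and transposition it suffices to bound $\sR_\rho(V)\Pi$. Choose $\beta$ with $(1+\sigma)(1-6\beta)\geq1$, and write
\begin{equation}\label{eq:born}
\cT(V)=\sum_{j<J}V(-GV)^j+\cT(V)(-GV)^J\,.
\end{equation}
The finite sum is handled by \eqref{eq:w1}. By \eqref{eq:w2}, each $G$ in $(GV)^J\sP_\rho\Pi$ may be restricted to $\abs{\xi_1}>\mu^{1/2}$. The remainder is therefore $O(\mu^{-J/2})$, and $J$ is arbitrary.
\end{proof}

We turn to the relays. For a null vector $\ell=(1,\theta)\in\RR^n$, $\abs\theta=1$, put $\kappa_\ell\coloneqq(1,-\theta)$ and
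\[
\sJ_\ell f(s,y)\coloneqq\int_0^\infty e^{-r}f(s,y-r\ell)\,dr\,.
\]
This is the multiplier $1/u$ with $u=1+i\ell\cdot\eta$. Since $p(\zeta+\omega\kappa_\ell)=p(\zeta)+2i\omega u$, the function $g_\omega=g(\zeta+\omega\kappa_\ell)$ satisfies $2i\omega g_\omega-1/u=-pg_\omega/u$. Using this identity twice, together with $\abs{g_\omega}\leq1\leq\abs u$, we get
\begin{equation}\label{eq:transport}
\bigl|2i\omega\,g(\zeta+\omega\kappa_\ell)-(1+i\ell\cdot\eta)^{-1}\bigr|\leq C\langle\zeta\rangle^4/\abs\omega\,,\qquad\omega\in\RR\setminus\{0\}\,.
\end{equation}
Thus $G$ transports a wave with carrier $\omega\kappa_\ell$ along $\ell$. The next lemma uses $n$ such transports to join the pairs of points in
\[
\mathcal D_\delta\coloneqq\{(y,\tilde y)\colon t,\tilde t\in[-1,T+1]\,,\ y-\tilde y\in\mathcal C_\delta\}\,.
\]

\begin{lemma}\label{lem:cells}
For small $\delta>0$ there is an index set $\mathcal P$ with at most $C\delta^{-12n}$ elements, and for each $\fp\in\mathcal P$ there are null vectors $\ell_i=(1,\theta_i)$, $1\leq i\leq n$, and real functions $\psi_0,\dots,\psi_n$ on $\RR^n$ and $\Psi_\fp$ on $\RR^{2n}$, with the following properties.
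\begin{enumerate}
\item[(i)] The matrix $\ell=(\ell_1,\dots,\ell_n)$ satisfies $\norm{\ell^{-1}}\leq C\delta^{-2}$.
\item[(ii)] The $m$th derivatives of $\psi_i$ and $\Psi_\fp$ are bounded by $C_{m,n}\delta^{-6m}$. The supports of $\psi_0,\dots,\psi_n$ lie in time intervals in $(-2,T+2)$ that follow one another with gaps at least $\delta^3$.
\item[(iii)] The kernel of $\psi_n\sJ_{\ell_n}\psi_{n-1}\cdots\sJ_{\ell_1}\psi_0$ on $\RR^n$ is $\abs{\det\ell}^{-1}e^{\tilde t-t}\Psi_\fp(y,\tilde y)$.
\item[(iv)] $\sum_\fp\Psi_\fp=1$ on $\mathcal D_\delta$. Each $\Psi_\fp$ is supported in a union of products $Q\times\tilde Q$ of cubes of side $2\delta^6$. The cubes $\tilde Q$ of different products are disjoint, and they cover $\supp\psi_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=\delta^6$, and take a partition of unity $\psi((y-y_*)/h)$, $y_*\in h\mathbb Z^n$, with $\supp\psi\subset[-1,1]^n$. Let $\mathbb L=\{0\}\times l\mathbb Z^{n-1}$, where $l\in h\mathbb Z$ and $10\leq l/(T+4)\leq11$. Let $\mathcal P$ consist of the pairs $(y^*,y_*)$ of lattice points whose product of cubes meets $\mathcal D_\delta$, taken modulo simultaneous translation by $\mathbb L$.

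For such a pair, $v=y^*-y_*$ is bounded and future timelike, of Minkowski length $m\geq\delta/2$. The boost $B$ taking $(1,0)$ to $v/m$ has $\norm{B^{\pm1}}\leq C/\delta$. If $u_1,\dots,u_n$ are the vertices of a regular simplex inscribed in the unit sphere of $\RR^{n-1}$, then
\[
v=\sum_i\frac mnB(1,u_i)\eqqcolon\sum_it_i\ell_i\,,\qquad c\delta^2\leq t_i\leq C\,,
\]
and (i) follows. For $y,\tilde y$ in the cubes about $y^*,y_*$, we have $y-\tilde y=\sum t_i'\ell_i$ with $\abs{t_i'-t_i}\leq C\delta^4$. In particular $t_i'>0$, and $\tilde y+\sum_{j\leq i}t_j'\ell_j$ is within $C\delta^4$ of $y_i\coloneqq y_*+\sum_{j\leq i}t_j\ell_j$.

Take for $\psi_0,\psi_n$ the members of the partition at $y_*,y^*$. For $0<i<n$, let $\psi_i$ be a dilate of a fixed cutoff, equal to $1$ on $\abs{y-y_i}\leq\delta^3$ and supported in $\abs{y-y_i}\leq2\delta^3$. The change of variables $(t_i')\mapsto\tilde y$ gives (iii) with $\Psi_\fp=\psi_n(y)\psi_0(\tilde y)$. Finally, replace each $\psi_i$ and $\Psi_\fp$ by the sum of its translates under $\mathbb L$. No causal path of duration at most $T+4$ joins different translates, so (iii) persists, and (ii) and (iv) are clear.
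\end{proof}

The following construction will be used twice. Its input is a $C_b^\infty$ kernel $\sk$ supported in $\mathcal D_\delta$, a position $\rho$, an integer $M\geq1$, and large numbers $L\geq\delta^{-6}$ and $\lambda$.

Put $\sk_\fp=\Psi_\fp\sk$. On each product $Q\times\tilde Q$ expand
\[
e^{t-\tilde t}\sk(y,\tilde y)=\sum f_{j\tilde\jmath}\,e_j(y)e_{\tilde\jmath}(\tilde y)\,,
\]
by multiplying with a cutoff of unit scale and taking the $2\pi$-periodic Fourier series. Here the $e_j$ are products of sines and cosines. By (iv), we may regard $f_{j\tilde\jmath}$ as a locally constant function on $\supp\psi_0$. Let $Z>0$ be an upper bound for all $\abs{f_{j\tilde\jmath}}$, and let $\sk_\fp^L$ arise from $\sk_\fp$ by keeping the terms of degree at most $L$.

Fix $0\leq\varphi\in C_c^\infty((-1,1))$ with $\int\varphi^{n+1}=1$, and define the \emph{sheets}
\[
\varphi_r(s)\coloneqq\varphi(L(s-\rho)+3r)\,,\qquad1\leq r\leq S\coloneqq M\abs{\mathcal P}\,.
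\]
Assign to each $r$ an index $\fp(r)$, using every $\fp$ exactly $M$ times, and a real weight $c_r$. The operator to be imitated is the perturbation
\begin{equation}\label{eq:W}
W\coloneqq\sum_rc_rL\varphi_r(s)^{n+1}\,\sk^L_{\fp(r)}\,.
\end{equation}

A \emph{relay} is a triple $\fr=(r,j,\tilde\jmath)$ corresponding to a term of degree at most $L$. The number of relays is $\mathcal N\leq CSL^{2n}$. With $\psi_i,\ell_i$ belonging to $\fp(r)$, the relay has the envelopes
\[
b_0=\varphi_r\psi_0e_{\tilde\jmath}f_{j\tilde\jmath}/Z\,,\qquad b_i=\varphi_r\psi_i\quad(0<i<n)\,,\qquad b_n=\varphi_r\psi_ne_j\,.
\]
They satisfy $\norm{\nabla^mb_i}_{L^\infty}\leq B_mL^m$ with $B_m$ depending only on $m$ and $n$. From now on these are the constants in Definition~\ref{def:coat}. Given $\omega_\fr\in[\lambda,2\lambda]$, the \emph{letters} of the relay are
\[
a_{\fr,i}\coloneqq A_ib_i\,e^{i\omega_\fr(\kappa_{i+1}-\kappa_i)\cdot y}\,,\qquad0\leq i\leq n\,,
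\]
where $\kappa_i=\kappa_{\ell_i}$ for $1\leq i\leq n$ and $\kappa_0=\kappa_{n+1}=0$. We call $i$ the position of the letter. The amplitudes $A_i\in\mathbb C$ are subject to
\begin{equation}\label{eq:amp}
A_0\cdots A_n=\iota\,(-2i\omega_\fr)^n\abs{\det\ell}\,Zc_rL\,,
\end{equation}
with $\iota\in\{1,1/2,1/4\}$ specified later. Lemma~\ref{lem:cells}(iii) gives
\begin{equation}\label{eq:synth}
\sum_\fr(-2i\omega_\fr)^{-n}A_0\cdots A_n\;b_n\sJ_{\ell_n}b_{n-1}\cdots\sJ_{\ell_1}b_0=\iota W\,.
\end{equation}

The carriers are null in positions $0$ and $n$, and static otherwise. For fixed $r$ and $i$, the sum of the letters, with or without their complex conjugates, is thus a multiple of a grating of bandwidth $L$. These $(n+1)S$ gratings have mutual distance at least $1/L$.

A \emph{word} is a finite sequence of letters and conjugate letters, and its carrier is the sum of their carriers. It is \emph{balanced} if each letter occurs as often as its conjugate. It is \emph{complete} if it consists of the $n+1$ letters of one relay, or of their conjugates.

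\begin{lemma}\label{lem:nonres}
The ratios $\omega_\fr/\lambda\in[1,2]$ can be chosen, independently of $\lambda$, so that every word of length at most $n+1$ is balanced, is complete, or has a carrier of length at least $c\delta^2\mathcal N^{-n-1}\lambda$.
\end{lemma}
\begin{proof}
Let $m_{\fr,i}$ be the number of occurrences of $a_{\fr,i}$ minus that of its conjugate. The carrier is $\sum_\fr\omega_\fr v_\fr$ with $v_\fr=\sum_{i=1}^n(m_{\fr,i-1}-m_{\fr,i})\kappa_i$. If $m_{\fr,i}$ is independent of $i$ for every $\fr$, the word is balanced or complete. Otherwise some $\abs{v_\fr}\geq c\delta^2$ by Lemma~\ref{lem:cells}(i). The ratios for which the carrier is shorter than $w\lambda$ then have measure at most $Cw\delta^{-2}$ in $[1,2]^{\mathcal N}$. There are at most $C\mathcal N^{n+1}$ words.
\end{proof}

We always make this choice. In the first use of the construction the amplitudes are large, and $\lambda\to\infty$ while everything else is fixed.

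\begin{lemma}\label{lem:hom}
Let $K$ be a seed lying in $\{s\geq\rho\}$, and let the sheets be supported in $\{s>\rho'\}$. Put $\alpha=1/(10n)$. Take $A_i=\lambda^{1-\alpha}$ for $0<i<n$, and let $A_0,A_n$ be constant multiples of $\lambda^{(1+(n-1)\alpha)/2}$ satisfying \eqref{eq:amp}. Let $a_\lambda$ be the sum of all letters, with $\iota=1$. If $\sk$ is real, $a_\lambda$ may instead be twice the real part of this sum, with $\iota=1/2$. Then $\sR_{\rho'}(K+a_\lambda)\to\sR_{\rho'}(K+W)$ as smoothing operators when $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Write $a=a_\lambda$ and $V=K+a$. Since $W$ delays by a fixed positive time, the series \eqref{eq:Phi} for $\sR_{\rho'}(K+W)$ is finite, and this operator is smoothing.

Step 1: passages through high frequency. Choose $c>0$ so that the lower bound in Lemma~\ref{lem:nonres} is at least $10c\lambda$. Let $\Pi_0$ be the Fourier cutoff to $\abs\zeta\leq c\lambda$, and put
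\[
G_1\coloneqq G(I-\Pi_0)\,,\qquad Y_j\coloneqq\Pi_0\,a(-G_1a)^{j-1}\Pi_0\,.
\]
As $\norm{G_1}\leq C/\lambda$ and $\norm a\leq C\lambda^{1-\alpha}$, we have $\norm{Y_j}\leq C^j\lambda^{1-j\alpha}$. With $W_{n+1}=W$ and $W_j=0$ otherwise, we claim that
\begin{equation}\label{eq:Yj}
\norm{G(Y_j-W_j)}+\norm{(Y_j-W_j)G}\leq C_j\lambda^{-\alpha}\,.
\end{equation}

Expand $Y_j$ into words. Up to $O(\lambda^{-\infty})$, each envelope moves the spectrum by at most $\lambda^{1/20}$. Thus words of length at most $n+1$ can be discarded unless they are balanced or complete. If the first or last letter is static, the adjacent $G_1$ acts where $\varrho\geq c\lambda$ and is $O(\lambda^{-2})$, so the word is $O(\lambda^{-j\alpha})$. A word with null letters at both ends and $k$ static letters between them is $O(\lambda^{(n-1-k)\alpha})$, and every further null letter improves this by a factor $\lambda^{-2/5}$. It remains to consider balanced or complete words with two null ends and $k\leq n-1$ static letters between them.

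These words are $O(\lambda^{(n-1)\alpha})$ and move the spectrum by $O(\lambda^{1/20})$. On frequencies $\abs\zeta>\lambda^{1/10}=\lambda^{n\alpha}$, the additional factor $G$ in \eqref{eq:Yj} makes them $O(\lambda^{-\alpha})$. The same holds for $W$, which is bounded on $L^2$ and on $H^{-1}$.

Consider the frequencies $\abs\zeta\leq\lambda^{1/10}$. All intermediate carriers have the same nonzero time component. If one of them is not null, the corresponding $G_1$ is $O(\lambda^{-2})$ and the word can be discarded. Otherwise \eqref{eq:transport} replaces each $G_1$ by a multiple of some $\sJ_\ell$, with total error $O(\lambda^{-1/2})$. The operators $\sJ_\ell$ are causal and do not move $s$. The resulting product therefore vanishes unless all letters are on one sheet and act in order of nondecreasing position.

For balanced words this leaves only $k=0$. Such words occur only in the real case, where the envelopes $b$ are real. The two orders of a letter and its conjugate then contribute $\pm(2i\omega_\fr)^{-1}\abs{A_i}^2b\sJ_\ell b$, and cancel. The complete words in increasing order add up to $W$ by \eqref{eq:synth}. This proves \eqref{eq:Yj}.

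Step 2: low frequencies. Put $\tilde V=V(I+G_1V)^{-1}$ and $Y=\Pi_0\tilde V\Pi_0$. Since $KG_1$ and $G_1K$ are $O(\lambda^{-\infty})$, Step 1 gives $GY=G(K+W)+O(\lambda^{-\alpha})$. So $(I+GY)^{-1}$ is uniformly bounded for large $\lambda$. The factorization $I+GV=(I+G\Pi_0\tilde V)(I+G_1V)$ yields
\[
\cT(V)=\tilde V-\tilde V\Pi_0(I+GY)^{-1}G\Pi_0\tilde V\,.
\]
Consequently $\norm{\cT(V)}\leq C\lambda^2$, and
\[
G\Pi_0\cT(V)\Pi_0=GY(I+GY)^{-1}=G\cT(K+W)+O(\lambda^{-\alpha})\,.
\]
Fix a small $\sigma>0$, and a smooth $\chi(s)$ that vanishes for $s\leq\rho'$ and equals $1$ on the sheets and behind them. Up to $O(\lambda^{-\infty})$, the operators $\chi\sP_{\rho'}\Pi_{\leq\lambda^\sigma}$ and $\Pi_{\leq\lambda^\sigma}\sQ_{\rho'}\chi$ involve only $\abs\zeta\leq\lambda^{2\sigma}$, where $\abs p\leq C\lambda^{4\sigma}$. Hence
\begin{equation}\label{eq:low}
\Pi_{\leq\lambda^\sigma}\bigl(\sR_{\rho'}(V)-\sR_{\rho'}(K+W)\bigr)\Pi_{\leq\lambda^\sigma}=O(\lambda^{4\sigma-\alpha})\,.
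\end{equation}

Step 3: high frequencies. Let $\mu\geq\lambda^\sigma$ and $\Pi=\Pi_{\leq2\mu}\Pi_{>\mu}$. We show that $\sR_{\rho'}(V)\Pi=O(\mu^{-\infty})$, using \eqref{eq:born}. The function $a/\lambda$ is a $\Lambda$-coating for a fixed $\Lambda$, and $\lambda\leq\mu^{1/\sigma}$, so \eqref{eq:w1} disposes of the finite sum. By \eqref{eq:w2}, in $(GV)^J\sP_{\rho'}\Pi$ we may omit $K$ and insert the cutoff to $\abs{\xi_1}>\mu^{1/2}$ after any factor $a$. For $\mu\geq\lambda^4$ this gives the bound $O(\mu^{-J/4})$.

For $\mu\leq\lambda^4$, expand $G=G\Pi_0+G_1$. Each term of $(Ga)^J$ is a product of a power of $G_1a$, of blocks $\pm GY_j$, and of at most one block $G\Pi_0a(G_1a)^{j-1}$. With the cutoff inserted, \eqref{eq:Yj} bounds $GY_j$ by
\[
C_j\min(\lambda^{-\alpha}+\mu^{-1/2},\ \lambda^{1-j\alpha})\leq C_j'\lambda^{-c'j}\,,
\]
where $0<c'\leq\alpha$ depends only on $\sigma$ and $n$. Each term is thus $O(\lambda^{1-c'J})$. Since $\norm{\cT(V)}\leq C\lambda^2$ and $J$ is arbitrary, the assertion follows. The transposed argument applies to $\Pi\sR_{\rho'}(V)$.

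Together with \eqref{eq:low}, this gives convergence from $H^{-m}$ to $H^m$ whenever $(4+2m)\sigma<\alpha$.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $E_0,E_1$ be echoes on $X_d$, and let $0<d'<d$. There are layers $a_j$ in $(d',d)$ so that the $E_0[a_j]$ restrict to echoes on $X_{d'}$ that converge to $E_1$ in $C_b^\infty$. If $E_0,E_1$ are real, the $a_j$ can be taken real.
\end{proposition}
\begin{proof}
Fix $\rho'=d'<\rho<\rho+\delta<d$ with $\delta$ small. By Lemma~\ref{lem:seed}, we may assume that $E_i=E_{K_i}$ on $X_{\rho+\delta}$, with seeds of norm at most $1/8$ lying in $\{s\geq\rho+\delta\}$. Use the notation of Lemma~\ref{lem:add} with $\sR=\sR_\rho(K_0)$, and put $\sG=\sG_\sR(\rho,\rho)$. Choose a real $\phi\in C_c^\infty((-1,T+1))$ equal to $1$ on $(0,T)$, and set
\[
\mathsf t\coloneqq\phi\,U_1^{-1}(\sR_\rho(K_1)-\sR)U_2^{-1}\phi\,,\qquad\sk\coloneqq\sum_{j\geq0}\mathsf t(\sG\mathsf t)^j\,.
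\]
The operator $\mathsf t$ is smoothing, and its kernel is supported in $\mathcal D_\delta$ by \eqref{eq:shift}. So the sum is finite, $\sk$ has the same two properties, and $\sk(I+\sG\sk)^{-1}=\mathsf t$.

Define $W$ by \eqref{eq:W} with $M=1$ and $c_r=1$. As $L\to\infty$, we have $\sk_\fp^L\to\sk_\fp$ as smoothing operators, and the probability densities $L\varphi_r^{n+1}$ concentrate at $\rho$. The number of nonzero terms in \eqref{eq:Phi} stays bounded. The functions $\sP_\sR(s)$, $\sQ_\sR(s)$, $\sG_\sR(s,\tilde s)$ are continuous with values in the operators $H^{m+1}\to H^m$, for all $m\in\mathbb Z$. Hence
\[
\sR_{\rho'}(K_0+W)\to\sD(\sR+U_1\mathsf tU_2)\sD
\]
as smoothing operators. By \eqref{eq:mult}, the limit agrees with $\sR_{\rho'}(K_1)$ for times in $(0,T)$. Lemma~\ref{lem:hom}, a diagonal argument and \eqref{eq:GR} finish the proof.
\end{proof}

In the second use of the construction the amplitudes are very small, and all parameters are tied to one number $\Lambda$. Errors are measured by
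\[
\norm A_\rho\coloneqq\norm{\one_{\mathcal I_\rho}A\one_{\mathcal I_\rho}}\,,\qquad\mathcal I_\rho\coloneqq(-\rho,T+\rho)\,.
\]

\begin{lemma}\label{lem:step}
Let $\mathcal K$ be a bounded set of seeds of norm at most $1/8$. There are $N_*,c_0$ depending only on $n$, and for every integer $N\geq N_*$ a number $\Lambda_N^*$, with the following property. Let
\[
\Lambda\geq\Lambda_N^*\,,\quad\delta=1/\log\Lambda\,,\quad L=\Lambda^{1+1/N}\,,\quad2\delta<\rho\leq1\,,\quad\rho'=\rho-2\delta\,.
\]
Let $K^\pm\in\mathcal K$, and let $q^\pm$ be $\Lambda$-coatings bounded by $1/8$, all lying in $\{s\geq\rho+\delta\}$. Suppose that $V^\pm=K^\pm+q^\pm$ satisfy $\norm{\sR_\rho(V^+)-\sR_\rho(V^-)}_\rho\leq\Lambda^{-N}$.

Then there are layers $a^\pm$ in $(\rho-\delta,\rho)$, supported in $-2\leq t\leq T+2$, so that $q^\pm+a^\pm$ are $L$-coatings bounded by $1/8$, and
\begin{gather}
\norm{\sR_{\rho'}(V^++a^+)-\sR_{\rho'}(V^-+a^-)}_{\rho'}\leq\Lambda^{-N-3}\,,\label{eq:gain}\\
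\norm{a^\pm}_{C^m}\leq C_m\Lambda^{c_0(m+1)-N/(n+1)}\,,\label{eq:size}
\end{gather}
where $C_m$ depends only on $m$ and $n$. One can take $a^-=0$. If $V^\pm$ are real, one can instead take both $a^\pm$ real.
\end{lemma}
\begin{proof}
Put $\epsilon=\Lambda^{-N}$ and $\tilde\Lambda=\Lambda^{1+1/(2N)}$. In this proof constants may depend on $N$, the exponents $c,c_1$ depend only on $n$, and $\Lambda$ is large depending on $N$. Negligible means $O(\Lambda^{-\infty})$.

Step 1: the kernel. Use Lemma~\ref{lem:add} with $\sR=\sR_\rho(V^-)$, and let $\mathsf e=\sR_\rho(V^+)-\sR$. Take a real $\phi\in C_c^\infty(\mathcal I_\rho)$, equal to $1$ on $\mathcal I_{\rho'}$, with $\abs{\phi^{(m)}}\leq C_m\delta^{-m}$. Set
\[
\sk\coloneqq-\phi\,U_1^{-1}\mathsf e\,U_2^{-1}\phi\,.
\]
By \eqref{eq:mult} and \eqref{eq:shift}, $\norm\sk\leq C\epsilon$ and the kernel of $\sk$ is supported in $\mathcal D_\delta$. We have $U_2^{-1}=I+U_2^{-1}(2\gamma)^{-1}\sR$ and $U_1^{-1}=I+\sR(2\gamma)^{-1}U_1^{-1}$. Proposition~\ref{prop:smooth} with $\sigma=1/(4N)$ therefore shows that $\sk\Pi_{>\mu}$ and $\Pi_{>\mu}\sk$ are $O(\mu^{-\infty})$ for $\mu\geq\tilde\Lambda$. By dyadic decomposition, Sobolev embedding and Schur's test,
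\begin{equation}\label{eq:k}
\abs{\nabla^m\sk(y,\tilde y)}\leq C_m\epsilon\tilde\Lambda^{2n+m}\,,\qquad\norm{\gamma^i\sk_\fp\gamma^j}\leq C_{ij}\epsilon\tilde\Lambda^{2n+i+j}\,.
\end{equation}
So we may take $Z=\epsilon\Lambda^{3n}$, and $\sk_\fp-\sk_\fp^L$ is negligible.

Step 2: the weights. Let $M=2N(3n+5)$. Then $S$ is at most a power of $\log\Lambda$, and the sheets lie in $(\rho-4S/L,\rho)\subset(\rho-\delta,\rho)$. For each $\fp$, choose the weights so that
\[
\sum_{\fp(r)=\fp}c_rL\int\varphi_r^{n+1}F\,ds=F(\rho)
\]
for all polynomials $F$ of degree less than $M$. This is possible with $\abs{c_r}\leq CS^M$. Indeed, in the variable $L(s-\rho)$, averaging against translates of $\varphi^{n+1}$ is an automorphism of this space of polynomials, and the averaged polynomial is recovered from its values at the $M$ points $-3r$ by Lagrange interpolation.

Apply Taylor's formula to $F(s)=\sQ_\sR(s)\sk_\fp\sP_\sR(s)$. Each $s$-derivative produces a factor $\gamma$ next to $\sk_\fp$. By \eqref{eq:k}, the remainders add up to at most $CS^{2M+1}Z(\tilde\Lambda/L)^M$. Hence
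\begin{equation}\label{eq:QWP}
\sQ_\sR W\sP_\sR=\sD U_1\sk U_2\sD+O(\epsilon\Lambda^{-4})\,.
\end{equation}

Step 3: the layers. We have $\mathcal N\leq\Lambda^{4n}$ and $\sum_\fr\omega_\fr^{-n}\abs{A_0\cdots A_n}\leq\epsilon\Lambda^c$, whatever the value of $\lambda$. Fix $\lambda=\Lambda^{c_1}$, with $c_1\geq c+16$ so large that the lower bound in Lemma~\ref{lem:nonres} exceeds $\Lambda^3$. Give the amplitudes of each relay equal modulus. In the complex case take $\iota=1$, $a^+=\sum_{\fr,i}a_{\fr,i}$ and $a^-=0$. In the real case take $\iota=1/4$ and
\[
a^\pm=2\operatorname{Re}\sum_\fr(\pm a_{\fr,0}+a_{\fr,1}+\dots+a_{\fr,n})\,.
\]
The moduli of all amplitudes add up to at most $\Lambda^{c_0}\epsilon^{1/(n+1)}$ for some $c_0=c_0(n)\geq c_1$, which gives \eqref{eq:size}. If $N_*$ is large, then $\norm{a^\pm}\leq\Lambda^{-4}$ and $\norm{a^\pm}^{n+2}\leq\epsilon\Lambda^{-4}$. Moreover, $q^\pm+a^\pm$ and $q^-+a^+$ are $L$-coatings bounded by $1/8$.

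Step 4: the effect of the layers. We claim that
\begin{equation}\label{eq:effect}
\Phi(\sR,a^+)-\Phi(\sR,a^-)=\sD U_1\sk U_2\sD+O(\epsilon\Lambda^{-4})\,.
\end{equation}
Since $\Lambda^2\geq L^{5/4}$, Proposition~\ref{prop:smooth} for $V^-+a^\pm$ and Step 1 allow us to multiply both sides by $\Pi_{\leq\Lambda^2}$ on the left and right, with negligible error. The terms $j\geq n+2$ of \eqref{eq:Phi} are $O(\epsilon\Lambda^{-4})$. Expand the other terms into words, whose number is polynomial in $\Lambda$.

Up to negligible errors, $\sR=\Pi_{\leq\Lambda^2}\sR\Pi_{\leq\Lambda^2}$. So $\sP_\sR$, $\sQ_\sR$, $\sG_\sR$ and the envelopes each move $\eta$ by at most $2\Lambda^2$. By Lemma~\ref{lem:nonres}, only balanced and complete words survive. Balanced words do not occur in the complex case. In the real case they contain an even number of letters in position $0$, and so cancel in the difference \eqref{eq:effect}. By causality, a complete word vanishes unless its letters act in order of increasing position.

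In such a word, $\eta$ is within $O(\Lambda^2)$ of $\pm\omega_\fr\kappa_i$ after $i$ letters, $1\leq i\leq n$. There $\sR$ is negligible, so $\sG_\sR$ may be replaced by $G$. The operator $b_0\sP_\sR\Pi_{\leq\Lambda^2}$ maps $L^2$ to $H^m$ with norm $O(\Lambda^{2m})$. Once the carriers are factored out, only $\abs\zeta\leq\Lambda^3$ therefore matters, and \eqref{eq:transport} replaces each $G$ by $(\pm2i\omega_\fr)^{-1}\sJ_{\ell_i}$. The total error is $O(\epsilon\Lambda^{c+12}/\lambda)=O(\epsilon\Lambda^{-4})$. By \eqref{eq:synth}, what remains is $\sQ_\sR W\sP_\sR$. In the real case, $\iota=1/4$ accounts for the conjugate words and the two signs. Now \eqref{eq:QWP} gives \eqref{eq:effect}.

Step 5: conclusion. By \eqref{eq:mult}, $\norm\cdot_\rho$ is submultiplicative on causal operators. Telescoping in \eqref{eq:Phi} gives
\[
\norm{\Phi(\sR+\mathsf e,a^+)-\Phi(\sR,a^+)-\sD\mathsf e\sD}_\rho\leq C\norm{a^+}\epsilon\leq C\epsilon\Lambda^{-4}\,.
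\]
Since $\phi=1$ on $\mathcal I_{\rho'}$, \eqref{eq:mult} also gives $\norm{\sD\mathsf e\sD+\sD U_1\sk U_2\sD}_{\rho'}=0$. Adding \eqref{eq:effect} proves \eqref{eq:gain}.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $E_j\to E$ in $C_b^\infty$ be echoes on $X_d$, $d>0$, and let $m\in\mathbb N$ and $\eps>0$. For all large $j$ there are layers $a^\pm$ in $(0,d)$ with $\norm{a^\pm}_{C^m}\leq\eps$ and $E_j[a^+]=E[a^-]$ on $\Omega$. One can take $a^-=0$. If the echoes are real, one can instead take both $a^\pm$ real.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:seed}, we may assume that the echoes come from seeds $K_j\to K$ of norm at most $1/8$ lying in $\{s\geq d/2\}$. Apply Lemma~\ref{lem:step} to this bounded set, enlarging $\Lambda_N^*$ so that $\log\Lambda_N^*\geq2^N$. Starting from a large $N_0$, $\Lambda_0=\Lambda_{N_0}^*$ and $\rho_0=\min(1,d/4)$, define
\[
\delta_k=1/\log\Lambda_k\,,\qquad\rho_{k+1}=\rho_k-2\delta_k\,,\qquad\Lambda_{k+1}=\Lambda_k^{1+1/N_k}\,.
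\]
Let $N_{k+1}=N_k+1$ if $\Lambda_{k+1}\geq\Lambda^*_{N_k+1}$, and $N_{k+1}=N_k$ otherwise. Then $\Lambda_k\geq\Lambda_{N_k}^*$ for all $k$. While $N_k$ keeps a value $N$, $\log\Lambda_k$ grows geometrically with ratio $1+1/N$. Hence $N_k\to\infty$, and
\[
\sum_k\delta_k\leq\sum_{N\geq N_0}(N+1)2^{-N}\,.
\]
Choose $N_0$ so large that this is at most $\min(\rho_0/4,\eps/C_m)$, and that the exponent in \eqref{eq:size} is at most $-1$ for $N\geq N_0$ and the given $m$.

For large $j$, the pair $V_0^+=K_j$, $V_0^-=K$ satisfies
\begin{equation}\label{eq:ind}
\norm{\sR_{\rho_k}(V_k^+)-\sR_{\rho_k}(V_k^-)}_{\rho_k}\leq\Lambda_k^{-N_k}
\end{equation}
with $k=0$. As $(N+1)(1+1/N)\leq N+3$, Lemma~\ref{lem:step} inductively yields $V_{k+1}^\pm=V_k^\pm+a_k^\pm$ satisfying \eqref{eq:ind} and the other hypotheses of that lemma at stage $k+1$.

Since $N_k\to\infty$, \eqref{eq:size} shows that each fixed derivative of $a_k^\pm$ is $O(1/\Lambda_k)$. So $a^\pm=\sum_ka_k^\pm$ converges in $C_b^\infty$. It is supported in $\rho_0/2\leq s\leq\rho_0$, and $\norm{a^\pm}_{C^m}\leq\eps$. Passing to the limit in \eqref{eq:ind} with the help of \eqref{eq:shift}, we get $\norm{\sR_0(K_j+a^+)-\sR_0(K+a^-)}_0=0$. By \eqref{eq:GR}, this is the assertion.
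\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:real}]
Let $q\in C_b^\infty$ be supported in $\{s\geq d\}$. After a cutoff outside $0\leq t\leq T$ and a dilation, it is a perturbation of norm at most $1/4$. It is also a single static grating, with carrier zero and its own constants $B_m$. By Proposition~\ref{prop:smooth}, $\sR_\rho(q)$ is smoothing for $\rho<d$. Thus $S_q-S_0$ is an echo on $X_\rho$, which justifies \eqref{eq:echo}.

Now let $E_0,E_1$ be any two echoes on $X_{d/2}$. Proposition~\ref{prop:dense} gives layers $a_j$ in $(d/4,d/2)$ with $E_0[a_j]\to E_1$ on $X_{d/4}$. For large $j$, Proposition~\ref{prop:exact} gives small layers $a^\pm$ in $(0,d/4)$ with
\begin{equation}\label{eq:final}
E_0[a_j+a^+]=E_1[a^-]\quad\text{on}\ \ \Omega\,.
\end{equation}
For Theorem~\ref{thm:main}, take $E_0=S_q-S_0$, $E_1=E$ and $a^-=0$. For Theorem~\ref{thm:real}, take $E_i=S_{q_i}-S_0$ and real layers.
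\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (a) and (b) follow from Theorem~\ref{thm:main} and \eqref{eq:echo}. For (c), translate time so that the measurement set and $\supp q$ lie in the cone $\mathcal U=\{t-\abs x>1\}$. Put $w=t^2-\abs x^2$. On $\{t>\abs x\}$, the map $F(t,x)=(-t,x)/w$ is conformal, and preserves the time orientation and the sign of $x_1$. It takes $\mathcal U$ onto the causally convex diamond $\{\abs{t+1/2}+\abs x<1/2\}$. The Kelvin identity
\[
\Box\bigl(w^{-(n-1)/2}\,v\circ F\bigr)=w^{-(n+3)/2}(\Box v)\circ F
\]
identifies forward solutions for a potential $\tilde q$ in the diamond with forward solutions for $w^{-2}\tilde q\circ F$ in $\mathcal U$.

Define $\tilde q\in C_c^\infty$ by $q=w^{-2}\tilde q\circ F$. Part (a) on the time interval $(-1,0)$ gives a layer $\tilde a$ that cloaks $\tilde q$. Let $a$ be $w^{-2}\tilde a\circ F$, multiplied by a smooth cutoff that equals $1$ on $\mathcal U$ and is supported in $\{t>\abs x\}$. Waves with sources in $\mathcal U$ stay in $\bar{\mathcal U}$, so $a$ has the required properties.
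\end{proof}

\appendix

\section{Existence of Solutions}

\begin{lemma}\label{lem:ex}
If $V,W$ are perturbations, the Neumann series for $(I+GV)^{-1}$ and $(I+G_VW)^{-1}$ converge in operator norm. So does the series for $(I+(S_0+E)a)^{-1}$ on $L^2(X_d)$, if $E$ is an echo and $a$ is a layer.
\end{lemma}
\begin{proof}
For $r>0$ we have $\norm{e^{-rt}u}^2=\int2re^{-2rt_0}\norm{\one_{t<t_0}u}^2\,dt_0$. Every causal $A$ therefore satisfies
\begin{equation}\label{eq:weight}
\norm{e^{-rt}Ae^{rt}}\leq\norm A\,.
\end{equation}
The symbol of $e^{-rt}Ge^{rt}$ is bounded by $(1+r)^{-2}$. On a bounded time interval $\mathcal I$ in which $V$ lies, the weighted and unweighted norms are equivalent, so $\one_{\mathcal I}GV$ has spectral radius zero. Since $(GV)^{j+1}=GV(\one_{\mathcal I}GV)^j$, the first series converges. The same argument applies to $G_V=(I+GV)^{-1}G$. It also applies to $S_0+E$, whose weighted norm is $O(1/r)$ by Schur's test.
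\end{proof}

\section{Wave Speeds and Obstacles}\label{app:ext}

\begin{lemma}
Let $P$ be a second order operator with smooth coefficients that equals $\Box$ outside a compact set $\Sigma\subset\RR^{1+n}\cap\{x_1>d\}$. Assume that its principal part comes from a Lorentzian metric whose causal vectors are causal for the Minkowski metric. Assume also that no null geodesic of this metric in $\{0\leq t\leq T\}$ passes from $\{x_1\leq d\}$ to $\Sigma$ and back. Then Theorem~\ref{thm:main} holds with $P$ in place of $\Box+q$.
\end{lemma}
\begin{proof}
Let $S_P$ be the forward solution operator. By \eqref{eq:final}, it suffices to show that $S_P-S_0=-S_0(P-\Box)S_P$ is an echo on $X_d$, and only smoothness is in question. The support of its kernel in $\bar X_d\times\bar X_d$ is compact. Two points forming a pair in this support are joined by a Minkowski causal curve through $\Sigma$. This curve is not straight, so their separation is timelike. The kernel of a forward solution operator is smooth near any pair of distinct points not joined by a null geodesic \cite[\S~6.5--6.6]{DH}. This applies to $S_0$. By assumption it also applies to $S_P$, since null geodesics that avoid $\Sigma$ are straight.
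\end{proof}

\begin{lemma}
Let $q,\tilde q\in C_b^\infty$ vanish for $x_1<0$ and satisfy $\one_\Omega S_q\one_\Omega=\one_\Omega S_{\tilde q}\one_\Omega$. Let $b>0$, and let $u$ be a finite energy solution of $(\Box+q)u=0$ in $(0,T)\times\{x_1>-b\}$ with zero Cauchy data. Then there is such a solution $\tilde u$ for $\tilde q$ with $\tilde u=u$ in $\{x_1<0\}$.
\end{lemma}
\begin{proof}
Let $\chi(x_1)$ be smooth, equal to $0$ for $x_1\leq-2b/3$ and to $1$ for $x_1\geq-b/3$. Then $\chi u=S_q[\Box,\chi]u$, and $\tilde u=(1-\chi)u+S_{\tilde q}[\Box,\chi]u$ has the stated properties.
\end{proof}

Thus no sources, obstacles or boundary conditions placed in $\{x_1\leq-b\}$ can distinguish $q$ from $\tilde q$. In particular, their Dirichlet-to-Neumann maps on $(0,T)\times\{x_1=-b\}$ coincide.

\end{document}
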